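\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}[defn]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\sign}{\mathsf{sign}}

\title{A Short Proof of Superset Recovery in\\ Universal One-bit Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In one-bit compressed sensing (1bCS), a $k$-sparse vector in $\R^n$ is observed through the signs of a fixed list of linear forms. Mazumdar and Pal proved that $O(k^{3/2}\epsilon^{-1/2}\log(n/k))$ such measurements suffice to find, efficiently and for every signal, a set that contains the support and at most $\epsilon k$ other indices. They conjectured that the dependence on $k$ can be made linear.

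We give a short, self-contained proof of their theorem. It uses one random binary matrix, one union bound, and a greedy decoder that Viderman introduced for expander codes. The same proof gives $O(k\epsilon^{-1}\log(n/k))$ measurements and decoding time $O(n\epsilon^{-1}\log(n/k))$, and so it also confirms the conjecture.
\end{abstract}

\section{Introduction}

One-bit compressed sensing, proposed by Boufounos and Baraniuk~\cite{BB08}, asks what can be learned about a sparse vector $\x\in\R^n$ from the signs of the entries of $\A\x$. We are interested in the support of $\x$, and we want the matrix $\A$ to be \emph{universal}: a single matrix must serve every signal with at most $k$ nonzero entries.

Gopi et al.~\cite{GNJN13} built universal schemes for exact support recovery from union-free families and from expanders. Acharya, Bhattacharyya and Kamath~\cite{ABK17} then showed that this task takes $\tilde\Theta(k^2)$ measurements. To get below the quadratic cost, Flodin, Gandikota and Mazumdar~\cite{FGM19} asked only for a small superset of the support, and succeeded for restricted signals such as nonnegative ones.

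The main theorem of Mazumdar and Pal~\cite[Theorem~3]{MP22} handles all real signals, with $\epsilon k$ false positives and $O(k^{3/2}\epsilon^{-1/2}\log(n/k))$ measurements. Matsumoto, Mazumdar and Pal~\cite{MMP22} improved this to $O(\max\{k/\epsilon,k^{3/2}\}\log(n/k))$, the best bound we know of. More recently, Li and Mazumdar~\cite{LM25} obtained sublinear decoding time for exact recovery and for recovery with two-sided errors. The purpose of this note is to prove the theorem of~\cite{MP22} by a simpler argument than those of~\cite{MP22,MMP22}.

\subsection{Cancellations, binary matrices, and technical motivation}

In group testing, a negative test clears every item in it. In 1bCS a zero measurement does not, because nonzero entries of $\x$ may cancel. Both earlier proofs limit such cancellations by an algebraic choice of the matrix entries.

The proof in~\cite{MP22} stacks two designs. A list union-free matrix finds most of the support. The rest is found with a list-disjunct matrix in which each row is replaced by about $\sqrt{\epsilon k}$ rows of powers of distinct reals. Descartes' rule of signs shows that these rows cannot all vanish by cancellation, and balancing the sizes of the two designs gives the exponent $3/2$. The proof in~\cite{MMP22} fills a list union-free design with algebraically independent numbers. It too computes an approximate support and then corrects it in a second step.

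It turns out that cancellations need not be limited at all. The only algebraic fact we use is that a nonempty sum of nonzero numbers can vanish only if it has at least two terms. In particular, a binary matrix will do.

\subsection{Notations}

Let $[n]=\{1,\dots,n\}$. For a vector $\x$, the set of its nonzero coordinates is $\supp(\x)$, and $\|\x\|_0=|\supp(\x)|$. As in~\cite{MP22}, the function $\sign$ takes values in $\{-1,0,1\}$, has $\sign(0)=0$, and acts coordinatewise. (A two-valued sign simulates it if both $\A$ and $-\A$ are measured.) Throughout, $1\le k\le n$ are integers and $0<\epsilon<1$. In asymptotic bounds, $\log(n/k)$ is read as $\max\{1,\log(n/k)\}$, and all implied constants are absolute.

\subsection{Formal Problem Statement}

\begin{defn}[universal $\epsilon$-superset recovery~\cite{MP22}]\label{def:superset}
A matrix $\A\in\R^{m\times n}$ and a decoder achieve \emph{universal $\epsilon$-superset recovery} if, for every $\x\in\R^n$ with $\|\x\|_0\le k$, the decoder maps $\y=\sign(\A\x)$ to a set $C\subseteq[n]$ with
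\[
\supp(\x)\subseteq C\qquad\text{and}\qquad |C|\le\|\x\|_0+\epsilon k .
\]
\end{defn}

The indices in $C\setminus\supp(\x)$ are \emph{false positives}, and those in $\supp(\x)\setminus C$ are \emph{false negatives}.

\subsection{Our Results}

Theorem~\ref{thm:main} achieves universal $\epsilon$-superset recovery with a binary matrix of $O(k\epsilon^{-1}\log(n/k))$ rows. The number of false positives is at most $\epsilon\|\x\|_0$, which is the stronger guarantee studied in~\cite{MMP22}. Corollary~\ref{cor:MP} deduces the main theorem of~\cite{MP22} for every $\epsilon$, including its running time. The linear dependence on $k$ was conjectured in~\cite[Section~4]{MP22}. Table~\ref{tab} compares the three proofs.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|}
\hline
Source & Measurements & Nonzero matrix entries\\
\hline\hline
\cite{MP22} & $O(k^{3/2}\epsilon^{-1/2}\log\frac nk)$ & powers of distinct positive reals\\[2pt]
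\cite{MMP22} & $O(\max\{k\epsilon^{-1},k^{3/2}\}\log\frac nk)$ & algebraically independent reals\\[2pt]
Theorem~\ref{thm:main} & $O(k\epsilon^{-1}\log\frac nk)$ & all equal to $1$\\[2pt]
\hline
\end{tabular}
\caption{Universal $\epsilon$-superset recovery of arbitrary real $k$-sparse signals.\label{tab}}
\end{table}

\subsection{Main Technical Contribution}

The decoder begins by marking the rows with nonzero output. It accepts any column that has a third of its rows marked, and then marks \emph{all} rows of that column, since the column may have caused a cancellation in any of them. It repeats this until no column qualifies.

This is Viderman's procedure for finding a superset of the errors in an expander code~\cite{Vid13}; see also~\cite{CCLO21}. The argument that it misses nothing is also his, and rests on the unique-neighbor counting used by Sipser and Spielman~\cite{SS96}. So is the idea of bounding the output by counting the rows that each accepted column marks.

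We add two things. The first is the observation that the procedure is unaffected by cancellations over the reals, and hence applies to 1bCS. The second is to count only the rows that the false positives occupy \emph{outside the rows of the true support}. The second point is what gives the right dependence on $\epsilon$. With ordinary expanders one would ask for a $1-O(\epsilon)$ fraction of perfect expansion, for which the usual random construction has $O(k\epsilon^{-2}\log(n/k))$ rows. This is worse than~\cite{MP22} when $\epsilon\ll k^{-1/3}$. With the relative count, the fixed fraction $2/3$ is enough.

\paragraph{Organization.} Section~\ref{sec:design} constructs the matrix and Section~\ref{sec:main} analyzes the decoder. Neither section relies on a result from the papers cited above. Section~\ref{sec:open} lists remaining questions.

\section{Combinatorial Designs}\label{sec:design}

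Given sets $B_1,\dots,B_n\subseteq[m]$ and $S\subseteq[n]$, write $N(S)=\bigcup_{j\in S}B_j$. We need a single property. It is a relative of the list union-free properties of~\cite{MP22,MMP22}, but it concerns the union $N(S)$ rather than one member of $S$.

\begin{defn}[list-expanding family]\label{def:family}
Sets $B_1,\dots,B_n\subseteq[m]$, each of size at most $d$, form an \emph{$(n,m,d,k,\epsilon)$-list-expanding family} if
\begin{equation}\label{eq:expand}
|N(S)\setminus N(T)|>\tfrac23\,d\,|S|
\end{equation}
for all disjoint $S,T\subseteq[n]$ with $|S|,|T|\le k$ and $|S|>\epsilon|T|$.
\end{defn}

For $T=\emptyset$ this is ordinary vertex expansion. The standard proof that random graphs expand (see, e.g.,~\cite[Chapter~4]{Vad12}) adapts directly to general $T$.

\begin{lemma}[existence of list-expanding families]\label{lem:exists}
Let $L=\log_2(6n/k)$, $d=\lceil 6L/\epsilon\rceil$ and $m=32kd$. Then an $(n,m,d,k,\epsilon)$-list-expanding family exists.
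\end{lemma}

\begin{proof}
Let each $B_j$ be the set of values of $d$ uniform draws from $[m]$, with all $nd$ draws independent. Fix $S,T$ as in Definition~\ref{def:family}, and put $s=|S|$ and $u=|S|+|T|$. Then $1\le u\le 2k$. Also $u\le 2s/\epsilon$, so $ds/3\ge uL$.

Reveal the draws for $T$, and then the $ds$ draws for $S$ one at a time. Call a draw for $S$ a \emph{repeat} if its value has already been revealed. Whatever the earlier values are, a draw is a repeat with probability at most $ud/m=u/(32k)$. Exactly $|N(S)\setminus N(T)|$ of the draws for $S$ are not repeats, so if \eqref{eq:expand} fails there are at least $ds/3$ repeats. There are at most $2^{ds}$ choices for their positions. Hence \eqref{eq:expand} fails with probability at most
\[
2^{ds}\Big(\frac{u}{32k}\Big)^{ds/3}
=\Big(\frac{u}{4k}\Big)^{ds/3}
\le\Big(\frac{u}{4k}\Big)^{uL}
\le\Big(\frac{u}{4k}\cdot 2^{1-L}\Big)^{u}
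=\Big(\frac{u}{12n}\Big)^{u},
\]
where we used $u/(4k)\le 1/2$ and $L\ge1$. For each $u$ there are at most $2^u\binom nu\le(2en/u)^u$ pairs $(S,T)$. The probability that some pair fails is therefore at most $\sum_{u\ge1}(e/6)^u<1$.
\end{proof}

\section{Recovery Algorithm and Results}\label{sec:main}

\subsection{Superset Recovery}

\begin{thm}\label{thm:main}
There is a matrix $\A\in\{0,1\}^{m\times n}$ with $m=O(k\epsilon^{-1}\log(n/k))$ such that, for every $\x\in\R^n$ with $\|\x\|_0\le k$, Algorithm~\ref{alg} returns a set $C$ with
\[
\supp(\x)\subseteq C\qquad\text{and}\qquad |C\setminus\supp(\x)|\le\epsilon\|\x\|_0 .
\]
The algorithm runs in time $O(n\epsilon^{-1}\log(n/k))$.
\end{thm}

\begin{algorithm}[htbp]
\caption{\textsc{Greedy Superset Recovery} (after Viderman~\cite{Vid13})\label{alg}}
\begin{algorithmic}[1]
\REQUIRE $\y=\sign(\A\x)$, the column supports $B_1,\dots,B_n$ of $\A$, and $d$.
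\STATE $C\leftarrow\emptyset$, \ $R\leftarrow\supp(\y)$
\WHILE{some $j\in[n]\setminus C$ has $|B_j\setminus R|\le 2d/3$}
\STATE $C\leftarrow C\cup\{j\}$, \ $R\leftarrow R\cup B_j$
\ENDWHILE
\STATE Return $C$.
\end{algorithmic}
\end{algorithm}

\begin{proof}
Take the family of Lemma~\ref{lem:exists}, and set $\A_{ij}=1$ if $i\in B_j$ and $\A_{ij}=0$ otherwise. This matrix has the stated number of rows. Fix $\x$ and let $X=\supp(\x)$. Note that $\supp(\y)\subseteq N(X)$, and that $R=\supp(\y)\cup N(C)$ throughout the algorithm.

\paragraph{No false negatives.}
Consider the final $C$ and $R$, and suppose that $S=X\setminus C$ is nonempty. A row $i\in N(S)\setminus R$ has output zero and lies outside $N(C)$, so
\[
0=(\A\x)_i=\sum_{j\in S:\ i\in B_j}\x_j .
\]
This sum is nonempty and its terms are nonzero, so $i$ lies in $B_j$ for at least two $j\in S$. Since the loop has stopped, $|B_j\setminus R|>2d/3$ for every $j\in S$. Therefore
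\[
|N(S)|\le\sum_{j\in S}\Big(|B_j\cap R|+\tfrac12|B_j\setminus R|\Big)
\le\sum_{j\in S}\Big(d-\tfrac12|B_j\setminus R|\Big)<\tfrac23\,d\,|S| .
\]
This contradicts \eqref{eq:expand} with $T=\emptyset$.

\paragraph{Few false positives.}
Suppose that more than $\epsilon|X|$ indices outside $X$ are added to $C$, and now let $S$ consist of the first $\lfloor\epsilon|X|\rfloor+1$ of them. Then $|S|>\epsilon|X|$, and $|S|\le k$ because $\epsilon|X|<k$. For $j\in S$, let $S_j$ be the set of members of $S$ added before $j$. When $j$ is selected we have $C\subseteq X\cup S_j$, and hence $R\subseteq N(X\cup S_j)$. The loop condition thus gives
\[
|N(S)\setminus N(X)|=\sum_{j\in S}\big|B_j\setminus N(X\cup S_j)\big|\le\tfrac23\,d\,|S| .
\]
This contradicts \eqref{eq:expand} with $T=X$.

\paragraph{Running time.}
From the sets $B_j$, list the columns that meet each row. Keep a counter $|B_j\setminus R|$ for each column, and place $j$ in a queue the first time its counter is at most $2d/3$. The loop takes its indices from this queue. When a row enters $R$, decrement the counters of the columns that meet it. Each row enters $R$ at most once and each column enters $C$ at most once, so the total time is $O(nd+m)=O(n\epsilon^{-1}\log(n/k))$.
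\end{proof}

\begin{coro}[{\cite[Theorem~3]{MP22}}]\label{cor:MP}
Universal $\epsilon$-superset recovery is possible with $O(k^{3/2}\epsilon^{-1/2}\log(n/k))$ measurements and decoding time $O(nk^{3/2}\epsilon^{-1/2}\log(n/k))$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\epsilon'=\max\{\epsilon,1/(2k)\}$. The number of false positives is an integer that is at most $\max\{\epsilon k,1/2\}$, so it is at most $\epsilon k$. Both bounds follow from $1/\epsilon'=\min\{1/\epsilon,2k\}\le\sqrt{2k/\epsilon}$.
\end{proof}

\subsection{Other Consequences}

Taking $\epsilon=1/(2k)$ in Theorem~\ref{thm:main} gives exact support recovery with $O(k^2\log(n/k))$ measurements, which recovers the upper bound of~\cite{ABK17}. If we discard indices from $C$ until at most $k$ remain, we are left with at most $\epsilon k$ errors of each kind. This is the approximate support recovery of~\cite[Theorem~1]{MP22}, with the same bounds on measurements and time. Finally, the conclusions of~\cite[Theorems~4 and~5]{MP22} hold without their assumptions on the dynamic range or the signs of $\x$.

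\section{Open Questions}\label{sec:open}

For fixed $\epsilon$ and $n\ge 8k$, the usual counting argument shows that the number of measurements in Theorem~\ref{thm:main} is optimal up to a constant factor. Indeed, a decoder as in Definition~\ref{def:superset} has at most $3^m$ outputs on $k$-sparse signals. Each has at most $2k$ elements and so contains at most $4^k$ supports. Hence $3^m4^k\ge\binom nk$, and $m\ge k\log_3(n/(4k))$. When $\epsilon$ tends to zero, a logarithmic factor still separates Theorem~\ref{thm:main} from the lower bound of~\cite[Section~3.3]{MP22}, as it does for exact recovery.

Our matrix is obtained by the probabilistic method, and we do not know an explicit family with the parameters of Lemma~\ref{lem:exists}. We also do not know whether the decoding time can be made sublinear in $n$, in the manner of~\cite{LM25}, without increasing the number of measurements.

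\end{document}
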